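# A short proof of precise Laplace asymptotics for 2D gPAM

Claude

*Autonomous unpublished manuscript*

**Abstract.** Friz and Klose proved a full small-noise expansion for Laplace functionals of the two-dimensional generalised Parabolic Anderson Model (gPAM). We give a short proof of their theorem, under weaker smoothness assumptions, which uses neither regularity structures nor a large deviation principle. Composition with the flow of the nonlinearity turns gPAM into a classical equation whose solution depends smoothly on a parameter in a fixed Banach space. Gaussian isoperimetry then gives one integrable majorant for the Cameron–Martin shifted integrand, valid for all noise intensities. The expansion follows by dominated convergence.

## I Introduction

Subsection I.1 discusses earlier work and the origin of the ideas used here. The equation is introduced in subsection I.2 and the results are stated in subsection I.3. Subsection I.4 comments on the scope of the method, and subsection I.5 outlines the proof.

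### I.1 History and relation to other work

Asymptotic expansions of $\mathbb E[\exp(-F(X^\varepsilon)/\varepsilon^2)]$ were obtained by Schilder [Sc] for rescaled Brownian motion, by Azencott [Az] and Ben Arous [BA] for diffusions, and by Inahama and Kawabi [IK] for rough differential equations. Friz and Klose [FK] treated gPAM, a stochastic PDE that needs renormalisation. Klose [Kl] then computed their leading coefficient, and Gess, Seong and Tsatsoulis [GST] expanded the $\Phi^4_2$ measure at low temperature.

The proof in [FK] works in Hairer's regularity structures [Ha]. It localises by the large deviation principle of Hairer and Weber [HW], differentiates a fixed point in an extended space of modelled distributions, and estimates the Taylor terms and the remainder by induction. A second large deviation argument and a Fernique theorem control the resulting expectations. Smooth dependence of solutions on parameters, or on the model itself, is also studied within regularity structures by Bailleul and Hoshino [BH] and by Kalinichenko [Ka].

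The present proof builds on the following ideas.

- The change of unknown in section 2 is the transformation of Doss [Do] and Sussmann [Su], applied in the space variable. For $g(u)=u$ it is the exponential transformation of Hairer and Labbé [HL]. We do not know of an earlier use of it for nonlinear gPAM.
- The implicit function theorem is used for gPAM in [CFG] and [FK]. The shift-invariant version of the noise in Proposition 1.2 is modelled on [CFG].
- Proposition 1.3 is the isoperimetric argument of Borell and Ledoux for Wiener chaos [Le1, Le2]. It also underlies the Fernique theorem of Friz and Oberhauser [FO].
- The Cameron–Martin shift and the cancellation of the linear term are classical [Sc, Az, BA]. Compactness is combined with non-degeneracy in [FK, sec. 3.2].

The probabilistic simplification is Proposition 3.3. It uses uniqueness and non-degeneracy of the minimiser in a single compactness argument, which removes the need to localise.

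### I.2 The generalised Parabolic Anderson Model

Let $\mathbb T^2=(\mathbb R/\mathbb Z)^2$ and $\mathcal H=L^2(\mathbb T^2)$. Write $\mathcal C^\alpha$ for the closure of the smooth functions in $B^\alpha_{\infty,\infty}(\mathbb T^2)$, with norm $\|\cdot\|_\alpha$. Fix $T>0$, $\eta\in(1/2,1)$ and $u_0\in\mathcal C^\eta$, and set
$$\mathcal X_T=\{u\in C([0,T];\mathcal C^\eta):u(0)=u_0\}.$$
Fix also an integer $N\ge0$ and $g\in C_b^{N+5}(\mathbb R)$. For $h\in\mathcal H$ and $c\in\mathbb R$, the equation
$$(\partial_t-\Delta)u=g(u)\big(h-c\,g'(u)\big),\qquad u(0)=u_0, \tag{I.1}$$
has a unique continuous mild solution $u(h,c)$; see subsection 2.3. We put $w_h=u(h,0)$. In [FK] this function is also written $(\Phi\circ\mathscr L)(h)$.

Let $\xi$ be spatial white noise and $\xi_\delta=\rho_\delta*\xi$, where $\rho_\delta=\delta^{-2}\rho(\cdot/\delta)$ and $\rho\in C_c^\infty$ has integral one. As in [FK], the renormalisation constant is $\mathfrak c_\delta=\langle\Gamma*\rho_\delta,\rho_\delta\rangle$, where $\Gamma$ is a fixed kernel equal to $-\frac1{2\pi}\log|\cdot|$ near the origin.

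The renormalised solution $\hat u^\varepsilon$ and its explosion time $T^\varepsilon>0$ were constructed in [Ha, Thm. 1.11, Cor. 9.3]. We use only their two defining properties.

- **(S1)** For each $t>0$, on the event $\{T^\varepsilon>t\}$, the functions $u(\varepsilon\xi_\delta,\varepsilon^2\mathfrak c_\delta)$ converge to $\hat u^\varepsilon$ in probability in $\mathcal X_t$ as $\delta\to0$.
- **(S2)** If $T^\varepsilon<\infty$, then $\|\hat u^\varepsilon(t)\|_\eta$ is unbounded on $[0,T^\varepsilon)$.

Likewise, $\hat u^\varepsilon_h$ is the limit of $u(h+\varepsilon\xi_\delta,\varepsilon^2\mathfrak c_\delta)$. Non-explosion is now known [CFW, ES], but we do not use it.

### I.3 Main results

**Theorem 1 (Precise Laplace asymptotics).** *Let $F:\mathcal X_T\to\mathbb R$ satisfy the following hypotheses.*

- **(H1)** *$F$ is bounded and continuous.*
- **(H2)** *The functional $\mathscr F(h)=F(w_h)+\frac12\|h\|_{\mathcal H}^2$ has exactly one minimiser $\mathsf h\in\mathcal H$.*
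- **(H3)** *$F$ is of class $C^{N+2}$ near $w_{\mathsf h}$.*
- **(H4)** *$D^2\mathscr F(\mathsf h)[k,k]>0$ for every nonzero $k\in\mathcal H$.*

*Then, as $\varepsilon\to0$,*
$$J(\varepsilon):=\mathbb E\Big[e^{-F(\hat u^\varepsilon)/\varepsilon^2}\mathbf 1_{T^\varepsilon>T}\Big]=e^{-\mathscr F(\mathsf h)/\varepsilon^2}\Big(\sum_{m=0}^Na_m\varepsilon^m+o(\varepsilon^N)\Big). \tag{I.2}$$
*With $\hat F^{(j)}=\partial_\varepsilon^j|_{\varepsilon=0}F(\hat u^\varepsilon_{\mathsf h})$ and $\hat Q_{\mathsf h}=\hat F^{(2)}$, the coefficients are the absolutely convergent expectations $a_m=\mathbb E[e^{-\hat Q_{\mathsf h}/2}W_m]$, where*
$$W_0=1,\qquad W_m=\sum_{k=1}^m\frac{(-1)^k}{k!}\sum_{\substack{j_1+\dots+j_k=m\\ j_i\ge1}}\ \prod_{i=1}^k\frac{\hat F^{(j_i+2)}}{(j_i+2)!}. \tag{I.3}$$

**Remark I.1.** This contains the main theorem of [FK], with the same coefficients. That theorem assumes $g\in C_b^{N+7}$ and $N+3$ bounded Fréchet derivatives of $F$ near $w_{\mathsf h}$. The case of finitely many minimisers is treated in Remark 3.4.

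**Remark I.2.** If $u_0$ lies in $B^\eta_{\infty,\infty}$ but not in $\mathcal C^\eta$, then even the heat flow of $u_0$ is discontinuous at $t=0$ in this norm. One then replaces $C([0,T];\mathcal C^\eta)$ by $C_b((0,T];B^\eta_{\infty,\infty})$ throughout. The proofs are unchanged.

To state the analytic ingredient, fix $0<\kappa<\min\{1-\eta,\eta/10\}$ and define the Banach space
$$E=\mathcal C^{1-\kappa}\times\mathcal C^{-4\kappa},\qquad \|(x,y)\|=\|x\|_{1-\kappa}+\|y\|_{-4\kappa}.$$
Let $K=(1-\Delta)^{-1}$. The lift of $h\in\mathcal H$ is $\mathcal L(h)=(Kh,|\nabla Kh|^2)$, which belongs to $E$ by Lemma 1.1.

**Theorem 2 (Smooth solution map).** *There are an open set $U\subset E$ and a $C^{N+2}$ map $S:U\to\mathcal X_T$ such that, for all $h\in\mathcal H$ and $c\in\mathbb R$,*
$$\mathcal L(h)-(0,c)\in U\qquad\text{and}\qquad S\big(\mathcal L(h)-(0,c)\big)=u(h,c).$$

### I.4 Other singular stochastic PDEs

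Section 3 does not use the equation. It applies to any functional of the enhanced noise that has the four properties listed there. The change of unknown, in contrast, uses that gPAM is driven by a single vector field and that its noise is only slightly too rough for classical products. We make no claim about the more singular equations discussed in [FK].

### I.5 Organisation of the article

As in [FK], triangles indicate where the hypotheses enter.

- **(1) The enhanced noise.** We define translation and dilation on $E$. A random dilation with Gaussian tails brings the noise close to the lifted unit ball of $\mathcal H$.
- **(2) Smoothness of the solution map.** We prove Theorem 2 and identify $\hat u^\varepsilon$ in terms of $S$.
- **(3) Analysis around the minimiser.**
  - **(3.1)** The Cameron–Martin shift cancels the linear term. ▷ (H2), (H3)
  - **(3.2)** The shifted integrand has an integrable majorant. ▷ (H1)–(H4)
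  - **(3.3)** Dominated convergence gives the coefficients. ▷ (H3)
- **(A) Background.** We state the standard facts (B1)–(B3) and (G1)–(G3) used in the proofs.
- **(B) Convergence of the enhanced noise.** This is a second moment computation.

## 1 The enhanced noise: translation, dilation and concentration

Let $\mathcal B$ be the closed unit ball of $\mathcal H$. For $z=(x,y)\in E$ and $r\in\mathbb R$, set
$$\tau_hz=\big(x+Kh,\ y+2\nabla x\cdot\nabla Kh+|\nabla Kh|^2\big),\qquad \mathsf d_rz=(rx,r^2y).$$
Thus $\mathcal L(h)=\tau_h0$, and $\|\mathsf d_rz\|\le r\|z\|$ for $r\in[0,1]$.

**Lemma 1.1.** *The map $(h,z)\mapsto\tau_hz$ is a continuous polynomial from $H^{-\kappa}\times E$ to $E$. It satisfies $\tau_h\tau_k=\tau_{h+k}$ and $\mathsf d_r\tau_h=\tau_{rh}\mathsf d_r$. The set $\mathcal L(\mathcal B)$ is compact in $E$.*

*Proof.* Let $p=2/(3\kappa)$. By (B1), $\|Kh\|_{1-\kappa}$ and $\|\nabla Kh\|_{B^{2\kappa}_{p,\infty}}$ are bounded by a multiple of $\|h\|_{H^{-\kappa}}$. Hence (B1) and (B2) give
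$$\|\nabla x\cdot\nabla Kh\|_{-4\kappa}\lesssim\|\nabla x\cdot\nabla Kh\|_{B^{-\kappa}_{p,\infty}}\lesssim\|x\|_{1-\kappa}\|h\|_{H^{-\kappa}}.$$
The choice $x=Kh$ handles the last term of $\tau_hz$. The identities are clear for smooth arguments and extend by density. Finally, $\mathcal B$ is compact in $H^{-\kappa}$ by Rellich's theorem. ∎

We realise $\xi$ as the identity map on $\Omega=H^{-2}(\mathbb T^2)$, equipped with the white noise measure $\mathbb P$. Put $Z_\delta=\mathcal L(\xi_\delta)-(0,\mathfrak c_\delta)$.

**Proposition 1.2.** *As $\delta\to0$, $Z_\delta$ converges in probability in $E$ to a limit $Z=(X,Y)$. There are a version of $Z$ and a Borel set $\Omega_0$ of full measure such that*
$$Z(\omega+h)=\tau_hZ(\omega)\qquad\text{for all }\omega\in\Omega_0,\ h\in\mathcal H. \tag{1.1}$$

*Proof.* Convergence is proved in appendix B. Choose $\delta_n\to0$ along which it holds almost surely. Let $\Omega_0$ be the set where $Z_{\delta_n}$ converges, and define $Z$ as the limit there and as $0$ elsewhere. Since $Z_\delta(\omega+h)=\tau_{\rho_\delta*h}Z_\delta(\omega)$, Lemma 1.1 gives $\Omega_0+\mathcal H=\Omega_0$ and (1.1). ∎

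**Proposition 1.3.** *Let $\mathcal O\subset E$ be an open set containing $\mathcal L(\mathcal B)$. There is a random integer $R\ge1$ such that $\mathsf d_{1/R}Z\in\mathcal O$ almost surely and $\mathbb P(R>n)\le e^{-n^2/2}$ for all large integers $n$.*

*Proof.* By inner regularity, there is a compact set $A\subset\Omega_0$ with $\mathbb P(A)\ge1/2$ on which $\|Z\|$ is bounded. By Lemma 1.1 and compactness of $\mathcal B$ in $H^{-\kappa}$, there is $\sigma>0$ such that $\tau_kz\in\mathcal O$ whenever $k\in\mathcal B$ and $\|z\|\le\sigma$. Fix an integer $n_0\ge1$ with $\|Z\|\le n_0\sigma$ on $A$.

For $n\ge n_0$, $\omega\in A$ and $k\in\mathcal B$, equation (1.1) gives
$$\mathsf d_{1/n}Z(\omega+nk)=\tau_k\mathsf d_{1/n}Z(\omega)\in\mathcal O.$$
So $R=\min\{n\ge n_0:\mathsf d_{1/n}Z\in\mathcal O\}$ is at most $n$ on $A+n\mathcal B$. Borell's inequality (G3) gives the tail bound. ∎

## 2 Smoothness of the solution map

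### 2.1 The change of unknown

Let $\phi\in C^{N+5}(\mathbb R^2)$ be the flow of $g$:
$$\partial_s\phi(s,v)=g(\phi(s,v)),\qquad\phi(0,v)=v.$$
The inverse of $\phi(s,\cdot)$ is $\phi(-s,\cdot)$. Both $\phi_v$ and $g(\phi)$ solve the linear equation $\partial_sp=g'(\phi)p$, with initial values $1$ and $g(v)$. Therefore
$$\phi_v>0,\qquad g(\phi)=g(v)\phi_v.$$

Let $x$ be a function on $\mathbb T^2$ and write $u=\phi(x,v)$. For sufficiently regular $x$ and $v$, the chain rule gives
$$(\partial_t-\Delta)u=\phi_v(\partial_t-\Delta)v-g(u)\Delta x-(gg')(u)|\nabla x|^2-2g'(u)\phi_v\nabla x\cdot\nabla v-\phi_{vv}|\nabla v|^2. \tag{2.1}$$
Take $z=(x,y)=\mathcal L(h)-(0,c)$, so that $h=x-\Delta x$ and $y=|\nabla x|^2-c$. When (2.1) is inserted in (I.1), the terms $g(u)\Delta x$ cancel. Dividing by $\phi_v$, we obtain
$$(\partial_t-\Delta)v=\mathcal N(z,v),\qquad v(0)=\phi(-x,u_0), \tag{2.2}$$
where, still with $u=\phi(x,v)$,
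$$\mathcal N(z,v)=g(v)\,x+g(v)g'(u)\,y+2g'(u)\,\nabla x\cdot\nabla v+\frac{\phi_{vv}}{\phi_v}(x,v)\,|\nabla v|^2. \tag{2.3}$$
If $v(t)\in\mathcal C^{1+2\kappa}$, then (B2) defines every product in (2.3) for arbitrary $z\in E$.

### 2.2 The fixed-point problem

Let $\mathcal A=C([0,T];\mathcal C^\eta)$. It is a Banach algebra, and we regard $x$ as a constant path in it.

**Lemma 2.1.** *If $m\ge0$ and $\Theta\in C^{m+1}(\mathbb R^2)$, then $b\mapsto\Theta(b)$ is a $C^m$ map from $\mathcal A^2$ to $\mathcal A$. For $m\ge1$ its derivative is $\varphi\mapsto\nabla\Theta(b)\cdot\varphi$.*

*Proof.* We use the identity
$$\Theta(p+q)-\Theta(p)=\int_0^1\nabla\Theta(p+sq)\,ds\cdot q. \tag{2.4}$$
Apply it to the spatial increments of two Hölder functions $b,\tilde b$ and subtract. For the Hölder seminorm this gives
$$[\Theta(b)-\Theta(\tilde b)]_\eta\le C[b-\tilde b]_\eta+\varpi(\|b-\tilde b\|_{L^\infty})[b]_\eta.$$
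Here $C$ and $\varpi$ are a bound and a modulus of continuity for $\nabla\Theta$ on a ball containing both ranges. So composition is uniformly continuous on bounded sets. It maps smooth functions into $C^1\subset\mathcal C^\eta$, and the case $m=0$ follows.

For $m\ge1$, use (2.4) with $p=b$ and $q=\varphi$. The case $m=0$ for $\nabla\Theta$ and the algebra property give the stated derivative. Induction on $m$ finishes the proof. ∎

Set $\mu=(1+2\kappa-\eta)/2<1/2$ and let $\lambda\ge1$. Define $\mathcal V$ as the space of $v\in\mathcal A\cap C((0,T];\mathcal C^{1+2\kappa})$, and $\mathcal W$ as the space of $q\in C((0,T];\mathcal C^{-4\kappa})$, for which the norms
$$\|v\|_{\mathcal V}=\sup_{0<t\le T}e^{-\lambda t}\big(\|v(t)\|_\eta+t^\mu\|v(t)\|_{1+2\kappa}\big),\qquad \|q\|_{\mathcal W}=\sup_{0<t\le T}e^{-\lambda t}t^{2\mu}\|q(t)\|_{-4\kappa}$$
are finite. Different values of $\lambda$ give equivalent norms. Write $P_t=e^{t\Delta}$ and $\mathcal Iq(t)=\int_0^tP_{t-s}q(s)\,ds$.

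**Lemma 2.2.** *The map $v_0\mapsto P_\cdot v_0$ is bounded from $\mathcal C^\eta$ to $\mathcal V$. Moreover, $\|\mathcal Iq\|_{\mathcal V}\le C\lambda^{-\kappa}\|q\|_{\mathcal W}$, with $C$ independent of $\lambda$.*

*Proof.* The first claim is (B3). For the second, use (B3) and $e^{-\lambda r}\le(\lambda r)^{-\kappa}$. For $\beta\in\{\eta,1+2\kappa\}$,
$$
\begin{aligned}
e^{-\lambda t}t^{\frac{\beta-\eta}2}\|\mathcal Iq(t)\|_\beta
&\lesssim\lambda^{-\kappa}\|q\|_{\mathcal W}\;t^{\frac{\beta-\eta}2}\int_0^t(t-s)^{-\frac\beta2-3\kappa}s^{-2\mu}\,ds\\
&\lesssim\lambda^{-\kappa}t^{\frac\eta2-5\kappa}\|q\|_{\mathcal W}.
\end{aligned}
$$
Both singularities are integrable, and $\eta/2-5\kappa>0$. This positive power gives continuity at $t=0$. Continuity at $t>0$ follows by substituting $s=ts'$ and using dominated convergence. ∎

The mild form of (2.2) is $\Psi(z,v)=0$, where
$$\Psi(z,v)=v-P_\cdot\phi(-x,u_0)-\mathcal I\mathcal N(z,v).$$

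**Proposition 2.3.** *For each $z\in E$, the map $\Psi(z,\cdot)$ has at most one zero $v(z)\in\mathcal V$. The set $U$ of those $z$ for which a zero exists is open, and $v:U\to\mathcal V$ is of class $C^{N+2}$.*

*Proof.* By (B2), the expressions $x$, $y$, $\nabla x\cdot\nabla v$ and $|\nabla v|^2$ are bounded linear or quadratic maps from $E\times\mathcal V$ to $\mathcal W$. Their coefficients in (2.3) are $C^{N+3}$ functions of $(x,v)\in\mathbb R^2$, so by Lemma 2.1 they define $C^{N+2}$ maps into $\mathcal A$. Multiplication $\mathcal A\times\mathcal W\to\mathcal W$ is bounded, because $\eta>4\kappa$. With Lemmas 2.1 and 2.2, it follows that $\Psi:E\times\mathcal V\to\mathcal V$ is $C^{N+2}$.

The derivative of $\mathcal N$ in $v$ has the form
$$D_v\mathcal N(z,v)\varphi=q\,\varphi+b_1\,\nabla x\cdot\nabla\varphi+b_2\,\nabla v\cdot\nabla\varphi,$$
where $q\in\mathcal W$ and $b_1,b_2\in\mathcal A$ depend continuously on $(z,v)$. Fix $z$ and let $v$ range over a line segment in $\mathcal V$. Applying (B2) at each time gives
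$$t^{2\mu}\|(D_v\mathcal N(z,v)\varphi)(t)\|_{-4\kappa}\le C\big(\|\varphi(t)\|_\eta+t^\mu\|\varphi(t)\|_{1+2\kappa}\big),$$
with $C$ uniform on the segment and independent of $\lambda$. By Lemma 2.2, for large $\lambda$ the operator $\mathcal ID_v\mathcal N(z,v)$ has norm at most $1/2$ on $\mathcal V$ along the whole segment.

The mean value inequality on the segment between two zeros shows that they coincide. Also, $D_v\Psi=\mathrm{Id}-\mathcal ID_v\mathcal N$ is invertible at every point. The implicit function theorem gives the remaining claims. ∎

### 2.3 Proof of Theorem 2

For $z=(x,y)\in U$, define $S(z)=\phi(x,v(z))$. Its initial value is $u_0$. By Lemma 2.1 and Proposition 2.3, $S:U\to\mathcal X_T$ is $C^{N+2}$. Now fix $h\in\mathcal H$ and $c\in\mathbb R$, and let $z=(x,y)=\mathcal L(h)-(0,c)$.

**Step 1: the solution of (I.1).** The map $u\mapsto g(u)(h-cg'(u))$ is globally Lipschitz from $C(\mathbb T^2)$ to $L^2$. Since $\|P_t\|_{L^2\to L^\infty}\lesssim t^{-1/2}$, Picard iteration gives a unique mild solution $u\in C([0,T]\times\mathbb T^2)$ of (I.1). Its forcing lies in $C([0,T];L^2)$. With $p=1/\kappa$, Duhamel's formula and (B3) give
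$$\nabla u\in C((0,T];L^p),\qquad\|\nabla u(t)\|_{L^p}\lesssim t^{-\frac{1-\eta}2},\qquad \partial_tu,\nabla^2u\in L^2([t_0,T]\times\mathbb T^2) \tag{2.5}$$
for every $t_0>0$.

**Step 2: the transformed solution.** We have $x\in H^2\subset C(\mathbb T^2)\cap W^{1,p}$. By the chain rule for Sobolev functions, the continuous function $v=\phi(-x,u)$ also satisfies (2.5), and (2.1) holds almost everywhere. Hence $(\partial_t-\Delta)v=q$, where $q$ is the right-hand side of (2.3) with pointwise products.

Hölder's inequality gives $q\in C((0,T];L^{p/2})$ and $\|q(t)\|_{L^{p/2}}\lesssim t^{-(1-\eta)}$. Since $L^{p/2}\subset\mathcal C^{-4\kappa}$ and $1-\eta<2\mu$, we have $q\in\mathcal W$. Write Duhamel's formula from time $t_0$ and let $t_0\to0$. This yields
$$v=P_\cdot\phi(-x,u_0)+\mathcal Iq,$$
so $v\in\mathcal V$ by Lemma 2.2. The products in (B2) agree with the pointwise ones here, so $q=\mathcal N(z,v)$ and $\Psi(z,v)=0$. Therefore $z\in U$ and $S(z)=\phi(x,v)=u$. ∎

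### 2.4 The renormalised solution and its explosion time

**Corollary 2.4.** *Let $\varepsilon>0$ and $h\in\mathcal H$. Almost surely,*

1. *$\hat u^\varepsilon_h=S(\tau_h\mathsf d_\varepsilon Z)$ on $\{\tau_h\mathsf d_\varepsilon Z\in U\}$;*
2. *$T^\varepsilon>T$ and $\hat u^\varepsilon=S(\mathsf d_\varepsilon Z)$ on $\{\mathsf d_\varepsilon Z\in U\}$.*

*Proof.* By Theorem 2, $u(h+\varepsilon\xi_\delta,\varepsilon^2\mathfrak c_\delta)=S(\tau_h\mathsf d_\varepsilon Z_\delta)$. On $\{\tau_h\mathsf d_\varepsilon Z\in U\}$ this converges in probability to $S(\tau_h\mathsf d_\varepsilon Z)$, which proves 1.

Take $h=0$ and apply (S1) with $t=T$ and with all rational $t<T$. Almost surely on $\{\mathsf d_\varepsilon Z\in U\}$, the paths $\hat u^\varepsilon$ and $S(\mathsf d_\varepsilon Z)$ agree on $[0,T]\cap[0,T^\varepsilon)$. The second path is bounded in $\mathcal C^\eta$, so (S2) rules out $T^\varepsilon\le T$. ∎

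Since $\mathcal L(h)\in U$ and $U$ is open, $S(\tau_h\mathsf d_\varepsilon Z)$ is defined and $C^{N+2}$ in $\varepsilon$ on a random interval around $0$. Derivatives of $\hat u^\varepsilon_h$ refer to this version. Any other version that is continuous in $\varepsilon$ agrees with it near $0$, almost surely.

## 3 Analysis around the minimiser

Define $f^+$ and $f^-$ on $E$ by $f^\pm=F\circ S$ on $U$, and by $f^+=+\infty$ and $f^-=-\sup|F|$ outside $U$. Corollary 2.4 gives
$$\mathbb E\big[e^{-f^+(\mathsf d_\varepsilon Z)/\varepsilon^2}\big]\le J(\varepsilon)\le\mathbb E\big[e^{-f^-(\mathsf d_\varepsilon Z)/\varepsilon^2}\big]. \tag{3.1}$$
It suffices to expand both bounds as in (I.2), with the same coefficients.

Let $f$ be either of $f^\pm$. By Theorem 2 and (H1)–(H4), it has the following properties, and we use no others.

- **(F1)** $f:E\to(-\infty,\infty]$ is Borel, bounded below, and lower semicontinuous at each point of $\mathcal L(\mathcal H)$.
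- **(F2)** $\mathscr F=f\circ\mathcal L+\frac12\|\cdot\|_{\mathcal H}^2$ has the unique minimiser $\mathsf h$.
- **(F3)** $f$ is finite and $C^{N+2}$ near $\mathcal L(\mathsf h)$.
- **(F4)** $D^2\mathscr F(\mathsf h)[k,k]>0$ for $k\ne0$.

### 3.1 Cameron–Martin and first-order optimality

Put $\psi(r,z)=f(\tau_{\mathsf h}\mathsf d_rz)$. For each $z=(x,y)$, this is $C^{N+2}$ in $r$ near $0$. We have
$$\psi(0,z)=f(\mathcal L(\mathsf h)),\qquad \partial_r\psi(0,z)=\ell(x):=D(f\circ\tau_{\mathsf h})(0)[(x,0)],$$
and $\ell$ is a bounded linear functional on $\mathcal C^{1-\kappa}$. Define
$$V(r,z)=\frac{\psi(r,z)-\psi(0,z)-r\ell(x)}{r^2}\quad(r>0),\qquad V(0,z)=\tfrac12\partial_r^2\psi(0,z).$$
The definition gives the scaling relation
$$V(r,z)=s^2\,V(rs,\mathsf d_{1/s}z),\qquad r\ge0,\ s>0. \tag{3.2}$$

**Proposition 3.1.** *For all $k\in\mathcal H$ we have $\ell(Kk)=-\langle\mathsf h,k\rangle$. For all $\varepsilon>0$,*
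$$\mathbb E\big[e^{-f(\mathsf d_\varepsilon Z)/\varepsilon^2}\big]=e^{-\mathscr F(\mathsf h)/\varepsilon^2}\,\mathbb E\big[e^{-V(\varepsilon,Z)}\big]. \tag{3.3}$$

*Proof.* By Lemma 1.1, $\psi(r,\mathcal L(k))=f(\mathcal L(\mathsf h+rk))$. The first claim therefore says that $\partial_r|_{r=0}\mathscr F(\mathsf h+rk)=0$, which holds by (F2). Taking $k=\xi_\delta$ and letting $\delta\to0$ gives $\ell(X)=-\xi(\mathsf h)$ almost surely.

By (1.1), $\mathsf d_\varepsilon Z(\omega+\mathsf h/\varepsilon)=\tau_{\mathsf h}\mathsf d_\varepsilon Z(\omega)$. The Cameron–Martin formula (G1) with shift $\mathsf h/\varepsilon$ turns the left-hand side of (3.3) into
$$\mathbb E\exp\Big(-\frac{\psi(\varepsilon,Z)+\varepsilon\xi(\mathsf h)+\frac12\|\mathsf h\|_{\mathcal H}^2}{\varepsilon^2}\Big).$$
The numerator equals $\mathscr F(\mathsf h)+\varepsilon^2V(\varepsilon,Z)$. ∎

Fix $M=1+\max_{k\in\mathcal B}\|\mathcal L(k)\|$.

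**Lemma 3.2.** *There is $r_1>0$ such that $\partial_r^jV$ exists and is bounded and continuous on $[0,r_1]\times\{\|z\|\le M\}$ for $0\le j\le N$.*

*Proof.* By (F3), $f\circ\tau_{\mathsf h}$ has bounded continuous derivatives up to order $N+2$ on some ball around $0$. For small $r_1$, this ball contains $\mathsf d_rz$ whenever $0\le r\le r_1$ and $\|z\|\le M$. On that set, the chain rule shows that $\partial_r^j\psi$ is bounded and continuous for $j\le N+2$. Now differentiate Taylor's formula
$$V(r,z)=\int_0^1(1-s)\,\partial_r^2\psi(sr,z)\,ds. \qquad ∎$$

### 3.2 Exponential integrability, uniformly in the noise intensity

**Proposition 3.3.** *There are $\theta<1$ and an open set $\mathcal O$, with $\mathcal L(\mathcal B)\subset\mathcal O\subset\{\|z\|<M\}$, such that*
$$V(r,z)\ge-\theta/2\qquad\text{for all }r\ge0,\ z\in\mathcal O.$$

*Proof.* For $k\in\mathcal B$, the identity $\ell(Kk)=-\langle\mathsf h,k\rangle$ gives
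$$V(r,\mathcal L(k))+\tfrac12\|k\|_{\mathcal H}^2=\begin{cases}r^{-2}\big(\mathscr F(\mathsf h+rk)-\mathscr F(\mathsf h)\big),&r>0,\\[2pt] \tfrac12D^2\mathscr F(\mathsf h)[k,k],&r=0.\end{cases}$$
If $k\ne0$, the right-hand side is positive by (F2) and (F4). If $k=0$, then $V(r,\mathcal L(k))=0$. In both cases $V(r,\mathcal L(k))>-1/2$.

For $\|z\|\le M$ and $r>0$ we have
$$V(r,z)\ge-r^{-2}\big(f(\mathcal L(\mathsf h))-\inf f\big)-r^{-1}M\|\ell\|.$$
So there is $r_0$ such that $V(r,z)\ge-1/4$ whenever $r\ge r_0$ and $\|z\|\le M$.

The function $V$ on $[0,\infty)\times E$ is lower semicontinuous at every point of the compact set $[0,r_0]\times\mathcal L(\mathcal B)$. This follows from (F1) when $r>0$ and from Lemma 3.2 when $r=0$. Its infimum on this set is therefore attained, and so exceeds $-\theta/2$ for some $\theta\in(1/2,1)$.

By lower semicontinuity, $V>-\theta/2$ on a neighbourhood of the compact set. This neighbourhood contains $[0,r_0]\times\mathcal O$ for some open $\mathcal O\supset\mathcal L(\mathcal B)$, which we may take inside $\{\|z\|<M\}$. The range $r\ge r_0$ is covered because $-1/4>-\theta/2$. ∎

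Apply Proposition 1.3 to this set $\mathcal O$ and put $Z'=\mathsf d_{1/R}Z\in\mathcal O$. By (3.2), almost surely and for all $\varepsilon\ge0$,
$$\mathcal E(\varepsilon):=e^{-V(\varepsilon,Z)}=e^{-R^2V(\varepsilon R,Z')}\le e^{\theta R^2/2}. \tag{3.4}$$
Since $\theta<1$, the tail bound for $R$ gives
$$\mathbb E\big[R^{3N}e^{\theta R^2/2}\big]<\infty. \tag{3.5}$$

### 3.3 The coefficients in the expansion

*Proof of Theorem 1.* All implicit constants below are deterministic. By Lemma 3.2, $\mathcal E$ is $C^N$ on $[0,r_1/R]$. On this interval, for $1\le j\le N$,
$$\big|\partial_\varepsilon^j\big(R^2V(\varepsilon R,Z')\big)\big|\lesssim R^{j+2}\le R^{3j}.$$
The chain rule and (3.4) yield
$$|\mathcal E^{(m)}(\varepsilon)|\lesssim R^{3m}e^{\theta R^2/2},\qquad 0\le m\le N,\quad \varepsilon R\le r_1. \tag{3.6}$$

Set $b_m=\mathcal E^{(m)}(0)/m!$, which is integrable by (3.5) and (3.6), and let
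$$\mathcal R(\varepsilon)=\varepsilon^{-N}\Big(\mathcal E(\varepsilon)-\sum_{m=0}^Nb_m\varepsilon^m\Big).$$
By Taylor's theorem, $\mathcal R(\varepsilon)\to0$ almost surely as $\varepsilon\to0$. We claim that
$$|\mathcal R(\varepsilon)|\lesssim R^{3N}e^{\theta R^2/2}\qquad\text{for all }\varepsilon>0.$$
If $\varepsilon R\le r_1$, this follows from Taylor's theorem and (3.6) with $m=N$. If $\varepsilon R>r_1$, then $\varepsilon^{-1}<R/r_1$, and we estimate the terms separately. By (3.4), and by (3.6) at $\varepsilon=0$,
$$|\mathcal R(\varepsilon)|\lesssim\Big(R^N+\sum_{m=0}^NR^{N-m}R^{3m}\Big)e^{\theta R^2/2}\lesssim R^{3N}e^{\theta R^2/2}.$$
This proves the claim. By (3.5) and dominated convergence,
$$\mathbb E[\mathcal E(\varepsilon)]=\sum_{m=0}^N\mathbb E[b_m]\,\varepsilon^m+o(\varepsilon^N). \tag{3.7}$$

It remains to identify $b_m$. For both choices of $f$, Corollary 2.4 gives $\partial_r^j\psi(0,Z)=\hat F^{(j)}$. Hence, almost surely,
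$$V(\varepsilon,Z)=\tfrac12\hat Q_{\mathsf h}+\sum_{j=1}^N\frac{\hat F^{(j+2)}}{(j+2)!}\,\varepsilon^j+o(\varepsilon^N).$$
Expanding the exponential gives $b_m=e^{-\hat Q_{\mathsf h}/2}W_m$, with $W_m$ as in (I.3). Thus $\mathbb E[b_m]=a_m$ for both $f^+$ and $f^-$. Combining (3.1), (3.3) and (3.7) proves (I.2). ∎

**Remark 3.4.** Suppose $\mathscr F$ has finitely many minimisers $\mathsf h_i$, each satisfying (H3) and (H4). Choose open balls $O_i\subset E$ around the points $\mathcal L(\mathsf h_i)$, with disjoint closures. Obtain $f_i'$ from $f$ by setting it to $+\infty$ outside $\overline{O_i}$. Obtain $f_i''$ by setting it to $+\infty$ on $\bigcup_{j\ne i}O_j$. Both functions satisfy (F1)–(F4) with minimiser $\mathsf h_i$, and
$$\sum_ie^{-f_i'/\varepsilon^2}\le e^{-f/\varepsilon^2}\le\sum_ie^{-f_i''/\varepsilon^2}.$$
So (I.2) holds, with each $a_m$ summed over the minimisers.

**Remark 3.5.** Replacing $\xi$ by $-\xi$ preserves the law and changes $\mathsf d_\varepsilon Z$ into $\mathsf d_{-\varepsilon}Z$. It therefore fixes $\hat Q_{\mathsf h}$ and multiplies $W_m$ by $(-1)^m$. Consequently $a_m=0$ for odd $m$.

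## Appendix A. Background on function spaces and Gaussian measures

The following facts on $\mathbb T^2$ are standard; see [BCD, Ch. 2] and [MW, App. A]. For $\alpha\in(0,1)$, the norm $\|\cdot\|_\alpha$ is equivalent to the Hölder norm.

**(B1) Embeddings.** For $1\le p\le p'\le\infty$ and $1\le q\le\infty$, we have $B^\alpha_{p,q}\hookrightarrow B^{\alpha-2/p+2/p'}_{p',\infty}$. Also $L^p\hookrightarrow B^0_{p,\infty}$ and $H^s=B^s_{2,2}$. Differentiation lowers the regularity index by one.

**(B2) Products.** If $\alpha<0<\alpha+\beta$ and $1\le p\le\infty$, then
$$\|ab\|_{B^\alpha_{p,\infty}}\lesssim\|a\|_\alpha\|b\|_{B^\beta_{p,\infty}}.$$
The product is defined by Bony's decomposition. It agrees with the pointwise product when both factors lie in $L^2$.

**(B3) Heat semigroup.** The semigroup $P_t$ is strongly continuous on $\mathcal C^\alpha$. For $0<t\le T$, $\alpha\le\beta$ and $2\le p<\infty$,
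$$\|P_ta\|_\beta\lesssim t^{\frac{\alpha-\beta}2}\|a\|_\alpha,\qquad\|\nabla P_ta\|_{L^\infty}\lesssim t^{-\frac{1-\eta}2}\|a\|_\eta,$$
$$\|P_ta\|_{L^\infty}\lesssim t^{-\frac12}\|a\|_{L^2},\qquad\|\nabla P_ta\|_{L^p}\lesssim t^{-1+\frac1p}\|a\|_{L^2}.$$
If $q\in L^2([0,T]\times\mathbb T^2)$, then $\partial_t\mathcal Iq$ and $\nabla^2\mathcal Iq$ lie in the same space.

For the Gaussian facts, see [Ja] and [Le2].

**(G1) Cameron–Martin formula.** For measurable $G\ge0$ and $k\in\mathcal H$,
$$\mathbb E[G(\xi)]=\mathbb E\big[G(\xi+k)\,e^{-\xi(k)-\|k\|_{\mathcal H}^2/2}\big].$$

**(G2) Hypercontractivity.** For $2\le p<\infty$, the $L^p$ and $L^2$ norms are equivalent on each real-valued Wiener chaos.

**(G3) Borell's inequality** [Bo]. If $A\subset\Omega$ is compact and $\mathbb P(A)\ge1/2$, then $\mathbb P(A+r\mathcal B)\ge1-e^{-r^2/2}$ for every $r\ge0$.

## Appendix B. Convergence of the enhanced noise

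We prove the convergence in Proposition 1.2 by the usual computation; compare [HL, Prop. 1.3]. Let
$$X_\delta=K\xi_\delta,\qquad Y^\circ_\delta=|\nabla X_\delta|^2-\mathbb E|\nabla X_\delta|^2.$$
The Fourier multipliers $m_\delta(k)$ of convolution with $\rho_\delta$ are uniformly bounded and tend to $1$. Write $\Delta_j$ for the Littlewood–Paley blocks and $\langle k\rangle=1+|k|$. By Wick's formula, at every point of $\mathbb T^2$,
$$\mathbb E|\Delta_j(X_\delta-X_{\delta'})|^2\lesssim\sum_{\langle k\rangle\sim2^j}\frac{|m_\delta(k)-m_{\delta'}(k)|^2}{\langle k\rangle^4},$$
$$\mathbb E|\Delta_j(Y^\circ_\delta-Y^\circ_{\delta'})|^2\lesssim\sum_{\langle k+l\rangle\sim2^j}\frac{|m_\delta(k)m_\delta(l)-m_{\delta'}(k)m_{\delta'}(l)|^2}{\langle k\rangle^2\langle l\rangle^2}.$$
We have $\sum_k\langle k\rangle^{-2}\langle n-k\rangle^{-2}\lesssim\langle n\rangle^{-2}\log(2+|n|)$. So the two sums are $O(2^{-2j})$ and $O(2+j)$ respectively, uniformly in $\delta,\delta'$. For fixed $j$, both tend to $0$ as $\delta,\delta'\to0$, by dominated convergence.

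Take $p=4/\kappa$. By (G2) and dominated convergence in $j$, the pair $(X_\delta,Y^\circ_\delta)$ is Cauchy in
$$L^p\big(\Omega;B^{1-\kappa/2}_{p,p}\times B^{-\kappa}_{p,p}\big).$$
By (B1), it converges in $L^p(\Omega;E)$.

Finally, $Z_\delta$ differs from $(X_\delta,Y_\delta^\circ)$ by the constant $\mathbb E|\nabla X_\delta|^2-\mathfrak c_\delta$ in the second component. Stationarity and $-\Delta X_\delta=\xi_\delta-X_\delta$ give
$$\mathbb E|\nabla X_\delta|^2-\mathfrak c_\delta=\langle K\rho_\delta-\Gamma*\rho_\delta,\rho_\delta\rangle-\mathbb E[X_\delta^2].$$
The kernel of $K$ differs from $\Gamma$ by a function that is continuous near the origin, so the first term converges. The second converges because $\sum_k\langle k\rangle^{-4}<\infty$. Hence $Z_\delta$ converges. ∎
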